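\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inj}{inj}

\title[A short proof for pattern counts in conjugacy classes]
{A short proof of the central limit theorem\\
for pattern counts in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of F\'eray and Kammoun
that vincular pattern counts in a uniform element of a conjugacy class are
asymptotically normal, including the convergence of moments and the form of
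the limiting variance. We also reprove that this variance is positive for
classical patterns. The main tool is a deterministic bound on the effect of
erasing a few letters of a permutation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The number of copies of a fixed pattern in a uniform random permutation has
Gaussian fluctuations; see \cite{JNZ} for classical patterns and \cite{Hofer}
for vincular ones. The question is harder when the cycle type is prescribed,
because disjoint sets of positions no longer carry independent patterns.
The first answers concerned descents \cite{Fulman,KL} and peaks \cite{FKL},
or general patterns under restrictions on the cycles \cite{Kammoun,HR1}.

The general case, asked for by Hamaker and Rhoades \cite{HR1}, was settled by
F\'eray and Kammoun \cite{FK}. They start from a weighted dependency graph for
uniform permutations and from a theorem on powers of such graphs, both taken
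from \cite{WDG}. From these they build a weighted dependency graph for
conjugacy classes, which they use to bound all cumulants. The asymptotics of
the variance are imported from \cite{HR1}. In independent work, Dubach
\cite{Dubach} treated classical patterns by encoding the permutation with
i.i.d.\ variables and using ordinary dependency graphs. That argument does not
cover vincular patterns, since the adjacency of two letters depends on all the
variables.

We show here that the same encoding does give a short proof in general, if one
studies differences of the count instead of the dependence between its
summands. We use no cumulants and no dependency graphs, and the only limit
theorem we quote is the method of moments.

\subsection{Vincular patterns}
Write $[n]=\{1,\dots,n\}$ and $(n)_a=n(n-1)\cdots(n-a+1)$. Permutations are
viewed as words $\sigma_1\cdots\sigma_n$.

\begin{definition}
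A \emph{vincular pattern} is a pair $(\pi,A)$ with $\pi\in S_k$ and
$A\subseteq[k-1]$. In a word $w$ with distinct real letters, positions
$q_1<\dots<q_k$ form an \emph{occurrence} of $(\pi,A)$ if the letters
$w_{q_1},\dots,w_{q_k}$ are ordered like $\pi_1,\dots,\pi_k$, and
$q_{s+1}=q_s+1$ whenever $s\in A$. The pattern is \emph{classical} if
$A=\emptyset$.
\end{definition}

Joining $s$ to $s+1$ for each $s\in A$ cuts $[k]$ into $m=k-|A|$ intervals,
called \emph{blocks}. As an example, the letters $3,5,2$ of $31524$ give an
occurrence of $(231,\{2\})$ but not of $(231,\{1\})$. They do give an
occurrence of the latter once the letter $1$ is erased.

\subsection{The main result: asymptotic normality}
The pattern $(\pi,A)$ is fixed from now on. For a partition $\lambda$ of $n$,
let $m_i=m_i(\lambda)$ be its number of parts equal to $i$. Let $X=X_\lambda$
be the number of occurrences of $(\pi,A)$ in a uniform permutation of cycle
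type $\lambda$. The following is \cite[Theorem 1]{FK}.

\begin{theorem}\label{thm:clt}
There are polynomials $f$ and $g$, depending only on $(\pi,A)$, with the
following property. If $\lambda^n$ is a partition of $n$ with
$m_1(\lambda^n)/n\to p_1$ and $m_2(\lambda^n)/n\to p_2$, then
\[
\frac{X_{\lambda^n}-\E X_{\lambda^n}}{n^{m-1/2}}
\xrightarrow[n\to\infty]{}\mathcal N\big(0,\,f(p_1)+p_2\,g(p_1)\big)
\]
in distribution and in the sense of all moments.
\end{theorem}

The proof has three steps. In Section~\ref{sec:criterion} we show that a
function of independent variables with small second differences nearly
satisfies the recursion for Gaussian moments. In Section~\ref{sec:erasing} we
check, by erasing at most four letters, that $X$ is such a function. This is
the key step, and the bound obtained there holds for every outcome and every
cycle type. In Section~\ref{sec:proof} we identify the variance and conclude.

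Several ideas are borrowed. The encoding is Dubach's \cite{Dubach}. The
criterion of Section~\ref{sec:criterion} is a variant of Chatterjee's form of
Stein's method \cite{Chatterjee}, which Chatterjee and Diaconis \cite{CD}
applied to local statistics of a uniform permutation and its inverse.
Martingale versions of that method appear for instance in \cite{Dung}, and
removing points to control martingale increments is customary in geometric
probability \cite{PY}. The form of the variance is due to Hamaker and Rhoades
\cite{HR1,HR2}, as is the plan of deducing it from a polynomiality property.
We include a proof, in which the cancellation of the leading terms follows
from the Efron--Stein inequality.

\subsection{Non-degeneracy for classical patterns}
The encoding also shortens the proof of the second result of \cite{FK}.

\begin{theorem}\label{thm:positive}
Suppose that $A=\emptyset$ and $k\ge2$. If $p_1,p_2\ge0$, $p_1+2p_2\le1$ and
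$p_1<1$, then $f(p_1)+p_2\,g(p_1)>0$.
\end{theorem}

This is proved in Section~\ref{sec:positive}, which is not needed for
Theorem~\ref{thm:clt}.

\section{Preliminaries: a criterion for Gaussian moments}
\label{sec:criterion}

\subsection{Martingale differences}
Let $U_1,\dots,U_n$ be independent. All random variables in this section are
bounded functions of them. We call $F$ \emph{free of $i$} if it is a function
of $(U_h)_{h\ne i}$. Set
\[
\E_iF=\E[F\mid U_1,\dots,U_i],\qquad \Delta_i=\E_i-\E_{i-1}.
\]
The $\Delta_i$ are orthogonal projections of $L^2$ with mutually orthogonal
ranges, and $F-\E F=\sum_i\Delta_iF$. If $F$ is free of $i$, then
$\Delta_iF=0$, and $\Delta_hF$ is free of $i$ for every $h$. Hence, whenever
$F_i$ and $G_i$ are free of $i$ for each $i$,
\begin{align}
\E\big[(F-\E F)\,G\big]&=\sum_i\E\big[(\Delta_iF)\,(G-G_i)\big],
\label{eq:cov}\\
\Var F=\sum_i\|\Delta_i(F-F_i)\|_2^2&\le\sum_i\|F-F_i\|_2^2.
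\label{eq:ES}
\end{align}
The second line is the Efron--Stein inequality \cite{ES}. We also need a
special case of the classical dual form of Doob's inequality.

\begin{lemma}\label{lem:doob}
Let $Y_1,\dots,Y_n\ge0$ satisfy $\sum_iY_i\le\eps$. Let
$\widehat Y_i=\E[Y_i\mid\mathcal G_i]$, where the $\sigma$-fields
$\mathcal G_i$ increase with $i$. Then
$\|\sum_i\widehat Y_i\|_2\le\sqrt2\,\eps$.
\end{lemma}

\begin{proof}
We have
\[
\E\Big[\Big(\sum_i\widehat Y_i\Big)^2\Big]
\le2\sum_{i\le h}\E[\widehat Y_i\widehat Y_h]
=2\sum_{i\le h}\E[\widehat Y_iY_h]
\le2\eps\sum_i\E\widehat Y_i\le2\eps^2.\qedhere
\]
\end{proof}

\subsection{The criterion}

\begin{definition}\label{def:stable}
A random variable $W$ is \emph{$\eps$-stable} if there are variables $W_i$
free of $i$, and $W_{ij}$ free of $i$ and of $j$, such that $W_{jj}=W_j$ and,
almost surely,
\[
\sum_{i=1}^n|W-W_i-W_j+W_{ij}|\le\eps\qquad\text{for every }j\in[n].
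\]
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $W$ be centered and $K/\sqrt n$-stable, and let $V=\Var W$. Then
$V\le K^2$ and, for every $r\ge1$,
\[
\E W^{r+1}=r\,V\,\E W^{r-1}+O(n^{-1/2}),
\]
where the implied constant depends only on $r$ and $K$.
\end{proposition}

\begin{proof}
Put $\eps=K/\sqrt n$, $D_i=W-W_i$ and $D_{ij}=W-W_i-W_j+W_{ij}$. Since
$D_{jj}=D_j$, we have $|D_j|\le\eps$, so \eqref{eq:ES} gives $V\le K^2$. Also
$|\Delta_iW|=|\Delta_iD_i|\le2\eps$. Define
\[
T=\sum_i(\Delta_iW)\,D_i .
\]
Then $|T|\le2K^2$, and $\E T=V$ by \eqref{eq:cov}.

We first show that $T$ is concentrated. The variable
$T_j=\sum_i(\Delta_iW_j)(W_j-W_{ij})$ is free of $j$. As $W_j=W-D_j$ and
$W_j-W_{ij}=D_i-D_{ij}$, we have
\[
T-T_j=\sum_i(\Delta_iW_j)\,D_{ij}+\sum_i(\Delta_iD_j)\,D_i .
\]
In the first sum, $|\Delta_iW_j|\le|\Delta_iW|+|\Delta_iD_j|\le4\eps$. In the
second, $\Delta_iD_j=\Delta_iD_{ij}$, because $D_j-D_{ij}=W_i-W_{ij}$ is free
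of $i$. Therefore
\[
|T-T_j|\le4\eps^2+\eps\sum_i\E_i|D_{ij}|+\eps\sum_i\E_{i-1}|D_{ij}|.
\]
Lemma~\ref{lem:doob} gives $\|T-T_j\|_2\le7\eps^2$, and then \eqref{eq:ES}
gives
\begin{equation}\label{eq:varT}
\Var T\le49K^4/n.
\end{equation}

Now apply \eqref{eq:cov} with $F=W$, $G=W^r$ and $G_i=W_i^r$. By Taylor's
formula, $W^r-W_i^r=rW^{r-1}D_i+O\big(\eps^2(1+|W|^{r-1})\big)$. Since
$n\eps^3=O(n^{-1/2})$, we obtain
\begin{equation}\label{eq:rec}
\E W^{r+1}=r\,\E[TW^{r-1}]+O\big(n^{-1/2}(1+\E|W|^{r-1})\big).
\end{equation}
As $|T|\le2K^2$, induction on odd $r$ in \eqref{eq:rec} shows that each even
moment of $W$, and hence each absolute moment, is $O(1)$. By \eqref{eq:varT}
and the Cauchy--Schwarz inequality, replacing $T$ by $V$ in \eqref{eq:rec}
then costs $O(n^{-1/2})$.
\end{proof}

\section{Stability of pattern counts in conjugacy classes}
\label{sec:erasing}

We recall the encoding of \cite{Dubach}. Fix a permutation $\rho$ of cycle
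type $\lambda$. Let $U_1,\dots,U_n$ be independent and uniform in $[0,1]$; we
ignore the null event that two of them coincide. Let $\tau(v)$ be the rank of
$U_v$. Then $\tau$ is uniform in $S_n$, so $\sigma=\tau\rho\tau^{-1}$ is
uniform among permutations of cycle type $\lambda$. We take $X$ to be the
number of occurrences in $\sigma$. Consider the points
\[
Z_v=(U_v,U_{\rho(v)}),\qquad v\in[n].
\]
The point $Z_v$ is the $\tau(v)$-th from the left and the
$\sigma_{\tau(v)}$-th from the bottom. Thus the ordinates of these points, read
from left to right, are ordered like the letters of $\sigma$.

\begin{proposition}\label{prop:stable}
For every partition $\lambda$ of $n$, the variable $X$ is $Kn^{m-1}$-stable,
with $K=8\cdot5^k(k+4)^2$.
\end{proposition}

\begin{proof}
For $B\subseteq[n]$, let $X^B$ be the number of occurrences of $(\pi,A)$ in
the word obtained from $\sigma$ by erasing the letters at the positions in
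$B$. The only points involving $U_i$ are $Z_i$ and $Z_{\rho^{-1}(i)}$. Their
positions form the set $B_i=\{\tau(i),\tau(\rho^{-1}(i))\}$. We put
\[
X_i=X^{B_i},\qquad X_{ij}=X^{B_i\cup B_j}.
\]
These counts can be read from the points that remain. Hence $X_i$ is free of
$i$ and $X_{ij}$ is free of $i$ and $j$. Clearly $X_{jj}=X_j$. Note that each
position belongs to at most two of the sets $B_i$.

The rest of the argument is deterministic. Let $Q=\{q_1<\dots<q_k\}$ be an
occurrence of the classical pattern $\pi$ in $\sigma$. Let $\overline Q$
consist of $Q$ and of all positions lying between $q_s$ and $q_{s+1}$ for some
$s\in A$. Then
\begin{equation}\label{eq:local}
Q\text{ is counted by }X^B\iff B\cap\overline Q=\overline Q\setminus Q.
\end{equation}
We erase at most four letters, so only those $Q$ with $|\overline Q|\le k+4$
matter; call them \emph{tight}.

A given position lies in $\overline Q$ for at most $5^k(k+4)\,n^{m-1}$ tight
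sets $Q$. Indeed, choose the gaps $q_{s+1}-q_s\in[5]$ for $s\in A$, then the
rank of the given position in $\overline Q$. This locates one block, and it
remains to place the other $m-1$.

Now fix $j$. The contribution of $Q$ to $X-X_i-X_j+X_{ij}$ is at most $2$ in
absolute value. By \eqref{eq:local}, it is zero unless $\overline Q$ meets both
$B_i$ and $B_j$. At most $2\cdot5^k(k+4)\,n^{m-1}$ tight sets $Q$ are such that
$\overline Q$ meets $B_j$. For each of them, $\overline Q$ meets $B_i$ for at
most $2(k+4)$ values of $i$. Multiplying these three bounds gives
$\sum_i|X-X_i-X_j+X_{ij}|\le Kn^{m-1}$.
\end{proof}

It follows that $W=(X-\E X)/n^{m-1/2}$ is $K/\sqrt n$-stable, so that
Proposition~\ref{prop:criterion} applies to it. In particular,
\begin{equation}\label{eq:apriori}
\Var X\le K^2n^{2m-1}\qquad\text{for every partition $\lambda$ of $n$.}
\end{equation}

\section{Proof of asymptotic normality}
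\label{sec:proof}

It remains to find the limit of $\Var W$. We consider polynomials in
$n,m_1,m_2,\dots$ whose coefficients do not depend on $\lambda$. The
\emph{degree} is the usual total degree. The \emph{weight} is the degree
obtained when $n$ counts for $1$ and $m_i$ counts for $i$. We shall bound the
weight of the variance by counting, bound its degree by \eqref{eq:apriori},
and compare the two.

\subsection{Polynomiality of moments}
The two lemmas below are versions of \cite[Theorems 1.1 and 1.3]{HR2}. The
first follows an argument that is credited there to a referee.

Let $G$ be a finite directed graph with no isolated vertices and no parallel
edges; loops are allowed. A \emph{homomorphism} is a map $\phi$ from its
vertices to $[n]$ such that $\phi(y)=\rho(\phi(x))$ for each edge $x\to y$. Let
$\inj(G)$ be the number of injective homomorphisms.

\begin{lemma}\label{lem:inj}
If $G$ has $e$ edges, then $\inj(G)$ is a polynomial of weight at most $e$.
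\end{lemma}

\begin{proof}
We use induction on the number of vertices. If two edges have the same head or
the same tail, then $\inj(G)=0$. Otherwise $G$ is a disjoint union of directed
paths and cycles. A path has $n$ homomorphisms, and a cycle of length $\ell$
has $\sum_{d\mid\ell}d\,m_d$. So the number of all homomorphisms of $G$ is a
polynomial of weight at most $e$. Sorting them by their fibres shows that this
number equals $\inj(G)+\sum_{G'}\inj(G')$, where $G'$ runs over the proper
quotients of $G$, with parallel edges merged. Each $G'$ has fewer vertices and
at most $e$ edges, so the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{lem:moments}
For $r\in\{1,2\}$ and $n\ge4k$, the quantity $(n)_{rk}\,\E X^r$ is a
polynomial of weight at most $r(k+m)$.
\end{lemma}

\begin{proof}
Consider arrays $(v^h_s)_{h\in[r],\,s\in[k]}$ of elements of $[n]$. Since
$\sigma_{\tau(v)}=\tau(\rho(v))$, the variable $X^r$ counts the arrays such
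that, for each $h$:
\begin{enumerate}
\item[(a)] the sequence $(\tau(v^h_s))_s$ is increasing, and the sequence
$(\tau(\rho(v^h_s)))_s$ is ordered like $\pi$;
\item[(b)] $\tau(v^h_{s+1})=\tau(v^h_s)+1$ for all $s\in A$.
\end{enumerate}
The \emph{type} of an array records which of the $2rk$ numbers $v^h_s$ and
$\rho(v^h_s)$ are equal. The possible types, over all $n$ and $\rho$, form a
finite set. Fix one of them. It determines the graph $G$ with edges
$v^h_s\to\rho(v^h_s)$, and there are $\inj(G)$ arrays of this type. Let $d$ and
$e$ be the numbers of vertices and edges of $G$, so that $e$ is the number of
distinct $v^h_s$. Let $a\le rk$ be the number of distinct pairs
$(v^h_s,v^h_{s+1})$ with $s\in A$. Each $v^h_s$ either starts a block or is the
second member of one of these pairs. Hence
\[
e\le rm+a.
\]

The image of the $d$ vertices under $\tau$ is a uniform $d$-subset of $[n]$,
independent of the order that $\tau$ induces on them. Conditions (a) and (b)
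first require this order to satisfy (a) and to make each of the $a$ pairs
consecutive. This has a probability $c$ depending only on the type. Given such
an order, they require $a$ specified gaps of the subset to equal $1$. This has
probability $\binom{n-a}{d-a}/\binom nd=(d)_a/(n)_a$. So the type contributes
\[
c\,(d)_a\,\inj(G)\,\frac{(n)_{rk}}{(n)_a}
\]
to $(n)_{rk}\,\E X^r$. By Lemma~\ref{lem:inj}, this is a polynomial of weight
at most $e+rk-a\le r(k+m)$.
\end{proof}

\subsection{The limiting variance}

\begin{proposition}\label{prop:variance}
There are polynomials $f$ and $g$ such that, uniformly over the partitions
$\lambda$ of $n$,
\[
\frac{\Var X}{n^{2m-1}}
=f\Big(\frac{m_1}n\Big)+\frac{m_2}n\,g\Big(\frac{m_1}n\Big)+O\Big(\frac1n\Big).
\]
\end{proposition}

\begin{proof}
Put $N=4k+2m-1$. By Lemma~\ref{lem:moments}, there is a polynomial $P$ of
weight at most $N+1$ such that, for $n\ge4k$,
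\[
(n)_{2k}\,\big((n)_k\big)^2\,\Var X=P(n,m_1,\dots,m_L),
\]
where $L\ge2$ is a fixed integer. By \eqref{eq:apriori}, the left side is
$O(n^N)$.

We claim that $P$ has degree at most $N$. Let $x=(x_0,\dots,x_L)$ be an integer
point of the open cone defined by $x_1,\dots,x_L>0$ and
$x_0>\sum_{i\ge1}ix_i$. For each integer $t>L$, some partition has
$(n,m_1,\dots,m_L)=tx$: take $tx_i$ parts equal to $i$ for each $i\in[L]$, and
one further part, which is at least $t$. Thus $P(tx)=O(t^N)$, and every
homogeneous component of $P$ of degree greater than $N$ vanishes at $x$. By
homogeneity, such a component vanishes at all rational points of the cone, so
it is zero. This proves the claim.

In a monomial of $P$ of degree $N$, the weight exceeds the degree by at most
$1$. Such a monomial contains no $m_i$ with $i\ge3$, and contains $m_2$ at most
once. These monomials therefore add up to
$n^N\big(f(m_1/n)+(m_2/n)\,g(m_1/n)\big)$ for some polynomials $f$ and $g$. The
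other monomials are $O(n^{N-1})$, since $m_i\le n$. Dividing by
$(n)_{2k}((n)_k)^2\,n^{2m-1}=n^N(1+O(1/n))$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Take $\lambda=\lambda^n$ and $W=(X-\E X)/n^{m-1/2}$. By
Proposition~\ref{prop:variance}, $\Var W$ tends to
$V_\infty=f(p_1)+p_2\,g(p_1)$. By Propositions~\ref{prop:criterion}
and~\ref{prop:stable} and induction on $r$, each moment $\E W^r$ has a limit
$\mu_r$, and
\[
\mu_0=1,\qquad\mu_1=0,\qquad\mu_{r+1}=r\,V_\infty\,\mu_{r-1}.
\]
These are the moments of $\mathcal N(0,V_\infty)$, also when $V_\infty=0$. That
law is determined by its moments, so convergence in distribution follows.
\end{proof}

\section{Non-degeneracy of the limit}
\label{sec:positive}

We now prove Theorem~\ref{thm:positive}, so $A=\emptyset$ and $m=k\ge2$. The
recursive variance estimates of \cite{FK} are replaced by one orthogonal
projection, as is usual for $U$-statistics (compare \cite{JNZ,Dubach}). The
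function $\varphi$ below and the proof of Lemma~\ref{lem:nonconstant} are taken
from \cite[Section 5]{FK}.

Take $k-1$ independent random points, each uniform on the diagonal of $[0,1]^2$
with probability $p_1$, and uniform on $[0,1]^2$ otherwise. Let $\varphi(x,y)$
be the probability that these points, together with $(x,y)$, form the pattern
$\pi$ when read from left to right. Both coordinates of each random point are
uniform, so $\varphi$ is continuous on $[0,1]^2$. For $\ell\in\{2,3\}$, set
\[
\Phi_\ell(u_1,\dots,u_\ell)
=\varphi(u_1,u_2)+\dots+\varphi(u_{\ell-1},u_\ell)+\varphi(u_\ell,u_1).
\]

\begin{lemma}\label{lem:nonconstant}
If $p_1<1$, then neither $\Phi_2$ nor $\Phi_3$ is constant.
\end{lemma}

\begin{proof}
Since $p_1<1$, we have $\Phi_2(0,\frac12)\ge\varphi(0,\frac12)>0$. But
$\Phi_2(0,0)=0$ if $\pi_1\ne1$, and $\Phi_2(0,1)=0$ if $\pi_1=1$. So $\Phi_2$
is not constant. The identity
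$\Phi_2(x,y)=\Phi_3(x,y,y)-\frac13\Phi_3(y,y,y)$ shows that $\Phi_3$ is not
constant either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Put $p_3=(1-p_1-2p_2)/3$. Let $\rho$ have $\lfloor p_2n\rfloor$ cycles of
length $2$ and $\lfloor p_3n\rfloor$ cycles of length $3$, all other elements
being fixed. Choose $\ell\in\{2,3\}$ with $p_\ell>0$. For a cycle $\gamma$ of
$\rho$, let $Y_\gamma=\E[X\mid U_v,\ v\in\gamma]$. The variables
$Y_\gamma-\E X$ are the projections of $X-\E X$ on mutually orthogonal
subspaces of $L^2$. Hence $\Var X\ge\sum_\gamma\Var Y_\gamma$.

Let $\gamma=(v_1\,\cdots\,v_\ell)$ be a cycle of length $\ell$. The variable
$X$ counts the $k$-sets $S\subseteq[n]$ whose points $(Z_v)_{v\in S}$ form
$\pi$. The sets disjoint from $\gamma$ contribute a constant to $Y_\gamma$.
Among the other sets, only $O(n^{k-2})$ contain two elements of a common cycle.
Each remaining set consists of one element of $\gamma$ and of $k-1$ elements
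of distinct other cycles. The points of these $k-1$ elements are independent
of each other and of $(U_v)_{v\in\gamma}$. Such a point $Z_v$ is uniform on the
diagonal if $\rho(v)=v$, and on the square otherwise. As $m_1/n\to p_1$, we get
\[
Y_\gamma=\text{constant}
+\frac{n^{k-1}}{(k-1)!}\big(\Phi_\ell(U_{v_1},\dots,U_{v_\ell})+o(1)\big),
\]
with an error term that is uniform in $\gamma$ and in the $U_v$. Summing over
the $\lfloor p_\ell n\rfloor$ cycles of length $\ell$ and using
Proposition~\ref{prop:variance}, we find
\[
f(p_1)+p_2\,g(p_1)\ge
\frac{p_\ell}{((k-1)!)^2}\,\Var\Phi_\ell(U_1,\dots,U_\ell).
\]
The right side is positive, because $\Phi_\ell$ is continuous and not constant.
\end{proof}

\end{document}
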